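\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bs}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Problem}{Problem}
\numberwithin{equation}{section}

\title[Homeomorphisms are word values]{Homeomorphisms of spheres and high-dimensional Euclidean spaces are values of every non-power word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a nontrivial word that is not a proper power. We prove that every orientation-preserving homeomorphism of a sphere of positive dimension, or of a Euclidean space of dimension at least four, is a value of $w$. This extends the commutator theorems of Tsuboi and of Bhat--Vlamis, and it solves a problem of Bhat--Vlamis for these spaces. As a corollary, we determine the width of every word in these groups.
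\end{abstract}

\maketitle

\section{Introduction}

Ore \cite{Ore} showed that every permutation of a countably infinite set is a commutator, and later authors asked which other words behave in this way. Given an element $w=w(x_1,\dots,x_r)$ of a free group, a \emph{$w$-value} in a group $G$ is an element $w(g_1,\dots,g_r)$ with all $g_i\in G$. We call $w$ a \emph{proper power} if $w=v^k$ for some $k\ge2$. Dougherty--Mycielski \cite{DM}, completing work of Lyndon and Mycielski, proved that every permutation of an infinite set is a $w$-value when $w$ is not a proper power. Adeleke--Holland \cite{AH} proved that every increasing homeomorphism of $\br$ is a value of every nontrivial word.

Much less has been known for other manifolds. Write $\Homeo_0(M)$ for the identity component of the homeomorphism group of $M$. For $M=\bs^n$ or $\br^n$, this is the group of orientation-preserving homeomorphisms. Tsuboi \cite{Tsuboi} proved that every element of $\Homeo_0(\bs^n)$ is a commutator. Bhat--Vlamis \cite{BV} did the same for $\Homeo_0(\br^n)$ and $\Homeo_0(\bs^n\times\br)$, and they also treated the words $x_1^{p_1}\cdots x_r^{p_r}$ with $r>1$ and all $p_i\neq0$. Our theorem applies to every word for which such a statement can hold.

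\begin{MainThm}\label{main}
Let $w$ be a nontrivial word that is not a proper power. Every element of $\Homeo_0(\bs^n)$, $n\ge1$, and every element of $\Homeo_0(\br^n)$, $n\ge4$, is a $w$-value.
\end{MainThm}

The proofs in \cite{Tsuboi,BV} turn the commutator equation into a conjugacy problem, which is not possible for a general word. We start instead with an action of the one-relator group $\langle x_1,\dots,x_r\mid w\rangle$, built from a left order, and we perturb one generator. The highest and lowest occurrences of that generator in $w$ contribute two factors that we can choose freely. All other occurrences contribute errors, which are confined to two sets $P_+$ and $P_-$. The errors of each factor are then absorbed into the other factor. On the sphere this process converges by the contraction principle. In $\br^n$ it pushes the errors to infinity.

The use of highest and lowest occurrences comes from Duncan--Howie \cite{DH} and from the stackings of Louder--Wilton \cite{LW}. Related constructions of actions on the line appear in \cite{AB,CL}. Exploiting a ball that is moved off itself, together with an infinite sequence of corrections, is in the spirit of Anderson \cite{Anderson}, Mather \cite{Mather}, and Tsuboi.

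The \emph{$w$-width} of $G$ is the least $p$ such that every element of the subgroup generated by the $w$-values is a product of $p$ elements, each a $w$-value or the inverse of one. Bhat--Vlamis observed that Anderson's methods bound all widths in $\Homeo_0(\bs^n)$ by eight. They posed the problem of characterizing the words of width one for spheres, Euclidean spaces, and annuli.

\begin{MainCor}\label{width}
Let $w$ be a nontrivial word, and let $G$ be $\Homeo_0(\bs^n)$, $\Homeo_0(\br^{n+1})$, or $\Homeo_0(\bs^n\times\br)$, where $n\ge1$. Every element of $G$ is a product of two $w$-values, and if $w$ is a proper power, then the $w$-width of $G$ is exactly two. In particular, the groups in Theorem~\ref{main} have $w$-width one if and only if $w$ is not a proper power.
\end{MainCor}

We prove the corollary last.

\subsection*{A remark on the remaining cases}
Theorem~\ref{main} does not cover $\br^2$, $\br^3$, or the annuli. For these spaces we prove only Corollary~\ref{width} and, for $\br^2$ and $\br^3$, that compactly supported homeomorphisms are values of every non-power word (Proposition~\ref{compact}). The hypothesis $n\ge4$ enters only through Lemma~\ref{axis}, where arcs have to be unlinked and unknotted. On an annulus there is a further difficulty: a compactly supported homeomorphism need not be supported in a ball. The following part of the Bhat--Vlamis problem therefore remains open.

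\begin{Problem}
Is every element of $\Homeo_0(\br^2)$, $\Homeo_0(\br^3)$, and $\Homeo_0(\bs^n\times\br)$ a value of every nontrivial word that is not a proper power?
\end{Problem}

\section{Preliminaries}

All homeomorphisms and codimension-zero embeddings preserve orientation, and maps are composed from right to left. A homeomorphism is \emph{supported in} a set if it is the identity outside that set. The letter $s$ denotes a sign, $+$ or $-$.

Until the proof of Corollary~\ref{width}, $w$ is a nontrivial word that is not a proper power. The set of $w$-values is invariant under conjugation, so we may assume that $w$ is cyclically reduced. Put $\Gamma=\langle x_1,\dots,x_r\mid w\rangle$. We use three classical facts about this group.

\begin{Thm}\label{onerel}
\begin{enumerate}
\item $\Gamma$ has a left-invariant total order \cite{Brodskii,Howie,BH}.
\item No nonempty proper subword of $w$ is trivial in $\Gamma$ \cite{Weinbaum}.
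\item The Cayley complex of the presentation is contractible \cite{Lyndon}.\qed
\end{enumerate}
\end{Thm}

Fix such an order $<$. We also need three results from manifold topology. The first is a standard consequence of the stable homeomorphism theorem.

\begin{Thm}[Disc theorem \cite{Kirby,Quinn}]\label{disc}
Let $M$ be a connected oriented $n$-manifold, $n\ge2$. Let $\iota_1,\dots,\iota_k$ and $\iota'_1,\dots,\iota'_k$ be two families of locally flat embeddings of the closed $n$-ball in $M$, each with pairwise-disjoint images. Then some compactly supported homeomorphism $\kappa$ satisfies $\kappa\iota_i=\iota'_i$ for all $i$. The same holds for $M=\bs^1$ if the two families are in the same cyclic order.\qed
\end{Thm}

\begin{Thm}[Engulfing \cite{Stallings}]\label{engulf}
Let $M$ be a simply connected PL manifold without boundary, of dimension at least four. Let $U\subset M$ be nonempty, open, and connected, and let $P$ be a closed one-dimensional subpolyhedron with $P\smallsetminus U$ compact. Then some compactly supported homeomorphism $h$ of $M$ satisfies $h^{-1}(P)\subset U$.\qed
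\end{Thm}

\begin{Thm}[Straightening $1$-handles {\cite[\S2.2]{Quinn}, \cite{KS}}]\label{handle}
Let $n\ge4$, and let $g\colon\br^{n-1}\times[0,1]\to\br^n$ be an embedding that is a smooth embedding near $\br^{n-1}\times\{0,1\}$. There is a homeomorphism $\varphi$, compactly supported in $\br^{n-1}\times(0,1)$, such that $g\varphi$ is a smooth embedding near $\{0\}\times[0,1]$.\qed
\end{Thm}

Call a subset of $\br^n$ a \emph{tame graph} if some homeomorphism of $\br^n$ carries it to a closed polyhedron of dimension at most one. For $n\ge4$, general position shows that removing a tame graph from a nonempty open set preserves nonemptiness, connectedness, and simple connectivity. The same then holds for finitely many tame graphs, removed one at a time.

All of our actions are built from the following one.

\begin{Lem}\label{line}
There is an action of $\Gamma$ on $\br$, supported in $[-1,1]$, in which each $\gamma$ is affine on $J=[-\frac12,\frac12]$ and carries $J$ strictly to its left if $\gamma<1$ and strictly to its right if $\gamma>1$.
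\end{Lem}

\begin{proof}
Choose disjoint open intervals $J_\delta$, $\delta\in\Gamma$, arranged in the order of $\Gamma$, with dense union in $[-1,1]$ and with $J\subset J_1$. Let $\gamma$ map $J_\delta$ affinely onto $J_{\gamma\delta}$, and extend by continuity.
\end{proof}

Suppose that $\Gamma$ acts on $X=\bs^n$ or $\br^n$, and that $P_-$ and $P_+$ are disjoint closed subsets with
\begin{equation}\label{star}
\gamma(X\smallsetminus P_+)\subset P_-\ \text{ for }\gamma<1,
\qquad
\gamma(X\smallsetminus P_-)\subset P_+\ \text{ for }\gamma>1.
\end{equation}
The next proposition is the source of all our $w$-values.

\begin{Prop}\label{key}
For each sign $s$ there are distinct elements $\tau_{s,1},\dots,\tau_{s,q}$ of $\Gamma$, with $\tau_{-,i}<1<\tau_{+,i}$, and exponents $\epsilon_{s,i}=\pm1$, all independent of the action, with the following property. Put
\[
E_s(h)=\prod_{i=1}^q\tau_{s,i}\,h^{\epsilon_{s,i}}\,\tau_{s,i}^{-1}.
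\]
If $h_s$ is the identity on $P_{-s}$ for both signs, then $E_s(h_s)$ is supported in $P_s$, and
\[
\bigl(h_+E_+(h_+)\bigr)^{-1}\,h_-E_-(h_-)
\]
is a $w$-value in $\Homeo_0(X)$.
\end{Prop}

\begin{proof}
Choose a letter $x$ that occurs in $w$, and let $x^{\eta_1},\dots,x^{\eta_m}$ be its occurrences, with $\eta_l=\pm1$. Let $u_l$ be the prefix of $w$ that ends just before the $l$th occurrence if $\eta_l=1$, and just after it if $\eta_l=-1$. As $w$ is cyclically reduced, any two of these prefixes differ by a nonempty proper subword. They are therefore distinct in $\Gamma$.

Substitute for each letter the homeomorphism by which it acts, but multiply the one for $x$ on the left by a homeomorphism $g$. Since $w$ acts trivially, the resulting $w$-value is $\prod_l u_lg^{\eta_l}u_l^{-1}$. Let $u_i^{-1}$ be the least and $u_j^{-1}$ the greatest of the $u_l^{-1}$, and take
\[
g=(u_i^{-1}h_-^{\eta_i}u_i)(u_j^{-1}h_+^{-\eta_j}u_j).
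\]
The $w$-value is now a product, in a fixed order, of $h_-$, of $h_+^{-1}$, and of further terms that we call errors. The errors are conjugates of $h_-^{\pm1}$ by the elements $u_lu_i^{-1}<1$ for $l\ne i$, and conjugates of $h_+^{\pm1}$ by the elements $u_lu_j^{-1}>1$ for $l\neq j$.

By \eqref{star}, an error coming from $h_s$ is supported in $P_s$. It therefore commutes with $h_{-s}$ and with the errors coming from $h_{-s}$. After a cyclic permutation, the product has the form
\[
h_+^{-1}\mu_-\mu_+\,h_-\,\nu_-\nu_+=\mu_-\,h_+^{-1}h_-\,\nu_-\,\mu_+\nu_+,
\]
where $\mu_s$ and $\nu_s$ are products of errors coming from $h_s$. This is conjugate to $\mu_+\nu_+h_+^{-1}h_-\nu_-\mu_-$. Take $E_-(h_-)=\nu_-\mu_-$ and $E_+(h_+)=(\mu_+\nu_+)^{-1}$.
\end{proof}

We will apply the proposition in the following form.

\begin{Cor}\label{criterion}
Let $f_s$ and $b_s$ be the identity on $P_{-s}$, and let $c_+$ and $c_-$ be commuting homeomorphisms that are the identity on $P_+\cup P_-$. If
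\begin{equation}\label{system}
f_s\,b_s\,E_s(c_{-s}f_sb_s)=c_sf_s\qquad\text{for both signs }s,
\end{equation}
then $f_+^{-1}f_-$ is a $w$-value.
\end{Cor}

\begin{proof}
For $h_s=c_{-s}f_sb_s$ we have $h_sE_s(h_s)=c_{-s}c_sf_s$, and $c_{-s}c_s$ does not depend on $s$.
\end{proof}

\section{Proofs}

Spheres come first, followed by Euclidean spaces.

\begin{Thm}\label{sphere}
For $n\ge1$, every element of $\Homeo_0(\bs^n)$ is a $w$-value.
\end{Thm}

\begin{proof}
Give $\bs^n=\br^n\cup\{\infty\}$ the chordal metric, and let $\Gamma$ act radially, by the action of Lemma~\ref{line} on the coordinate $\log|x|$. Let $P_s$ be the closed ball $\{s\log|x|\ge\frac12\}$, and let $A$ be the closed region between $P_-$ and $P_+$. Then \eqref{star} holds, and each element of $\Gamma$ is Lipschitz on $A$. Let $f\neq\id$ be given.

\emph{Step 1: coordinates.}
Choose points $p_+$ and $p_-$ that are moved by $f$, and also by $f^2$ unless $f^2=\id$. Choose them so that the two sets $\{f^{-1}(p_s),p_s,f(p_s)\}$ are disjoint. By Theorem~\ref{disc}, some $f_+$ is the identity near $p_-$ and agrees with $f^{-1}$ near $f(p_+)$. Then $f_-=f_+f$ is the identity near $p_+$, and $f=f_+^{-1}f_-$. The two points $f_s(p_s)$ differ from each other and from $p_\pm$. After composing $f_+$ on the left with a homeomorphism supported near them, we may assume that they also differ from all the points $f^{\pm1}(p_\pm)$.

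Let $\iota_s$ parametrize a small round ball about $p_s$ on which $f_{-s}$ is the identity. If the balls are small enough, the embeddings
\[
\iota_s,\quad f\iota_s,\quad f^{-1}\iota_s,\quad f_s\iota_s\qquad(s=\pm)
\]
have pairwise-disjoint images, except that $f\iota_s=f^{-1}\iota_s$ when $f^2=\id$. Fix smooth parametrizations of $P_\pm$. For each embedding other than $\iota_\pm$, fix its own point $o$ in the interior of $A$, respecting the cyclic order if $n=1$.

For every small $\delta>0$, Theorem~\ref{disc} lets us conjugate $f$ and $f_\pm$ so that $\iota_s$ is the fixed parametrization of $P_s$ and each of the other embeddings is $x\mapsto o+\delta x$. Below, $C$ denotes various constants independent of $\delta$. Note that
\[
f_-^{-1}\iota_-=f^{-1}\iota_-,\quad f_+^{-1}\iota_+=f\iota_+,\quad
f_-^{-1}f_+\iota_+=f^{-1}\iota_+,\quad f_+^{-1}f_-\iota_-=f\iota_-.
\]
Thus $f_s$ is the identity on $P_{-s}$, the balls $Q_s=f_s(P_s)$ are disjoint and lie in the interior of $A$, and:
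\begin{enumerate}
\item[(i)] $f_s$ and $f_s^{-1}$ map $P_s$ into $A$ and are $C\delta$-Lipschitz on $P_s$;
\item[(ii)] $f_s^{-1}$ maps $Q_{-s}$ into $A$ and is $C$-Lipschitz on $Q_{-s}$.
\end{enumerate}

\emph{Step 2: an estimate.}
Let $d(g,g')$ be the larger of the uniform distance from $g$ to $g'$ and the uniform distance between their inverses. The group $H_s$ of homeomorphisms supported in $Q_s$ is complete for $d$. We claim that
\begin{equation}\label{lip}
d\bigl(E_s(cf_s),E_s(c'f_s)\bigr)\le C\,d(c,c')\qquad\text{for }c,c'\in H_{-s}.
\end{equation}
Put $h=cf_s$ and $h'=c'f_s$. Both are the identity on $P_{-s}$. On $P_s$, both $h^{\pm1}$ and $h'^{\pm1}$ agree with $f_s^{\pm1}$. By (ii), if $h^{\pm1}$ and $h'^{\pm1}$ disagree at a point, then the two images lie in $A$, at distance at most $C\,d(c,c')$.

Write $\tau_i$ for $\tau_{s,i}$, and follow a point through the factors of $E_s(h)$ and of $E_s(h')$ simultaneously. When its two trajectories first separate, they are at points $\tau_i(y)$ and $\tau_i(y')$, where $i$ indexes a factor already applied, $y,y'\in A$, and $\operatorname{dist}(y,y')\le C\,d(c,c')$.

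This description persists, with a larger constant, through each later factor. Indeed, if that factor has index $j$, then $\gamma=\tau_j^{-1}\tau_i$ is nontrivial, so $\gamma(A)$ lies in $P_{-s}$ or in $P_s$. In the first case the factor fixes both points. In the second case it sends them to $\tau_j(z)$ and $\tau_j(z')$, where $z=f_s^{\pm1}\gamma(y)$ and $z'=f_s^{\pm1}\gamma(y')$. By (i), $z,z'\in A$ and $\operatorname{dist}(z,z')\le C\operatorname{dist}(y,y')$.

There are only $q$ factors, and each $\tau_i$ is Lipschitz on $A$. Hence the trajectories end at distance at most $C\,d(c,c')$. The same argument applies to the inverses, which proves \eqref{lip}.

\emph{Step 3: a fixed point.}
Since $E_s(c_{-s}f_s)$ is supported in $P_s$, the formula
\[
c_s^{\mathrm{new}}=f_s\,E_s(c_{-s}f_s)\,f_s^{-1}
\]
defines a self-map of $H_+\times H_-$. By (i) and \eqref{lip}, it is $C\delta$-Lipschitz, so it has a fixed point $(c_+,c_-)$ when $\delta$ is small. The maps $c_\pm$ have disjoint supports in the interior of $A$, and they satisfy \eqref{system} with $b_\pm=\id$. Corollary~\ref{criterion} shows that $f$ is a $w$-value.
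\end{proof}

In Euclidean space, the compactly supported case has a separate, short proof.

\begin{Prop}\label{compact}
For $n\ge1$, every compactly supported homeomorphism of $\br^n$ is a $w$-value in $\Homeo_0(\br^n)$.
\end{Prop}

\begin{proof}
After conjugating, we may assume that the given map $f$ is supported in the interior of $J^n$. Let $\Gamma$ act on every coordinate as in Lemma~\ref{line}. The cubes $\gamma(J^n)$ are pairwise disjoint, and their diameters tend to zero. So every function $\nu\colon\Gamma\to\bz$ determines a homeomorphism $[\nu]=\prod_\gamma\gamma f^{\nu(\gamma)}\gamma^{-1}$.

Substitute $[\nu_i]x_i$ for each letter $x_i$. The resulting $w$-value is $[\nu]$, where
\[
\nu(\gamma)=\sum_l\eta_l\,\nu_{i(l)}(u_l^{-1}\gamma).
\]
Here the sum runs over all the letters $x_{i(l)}^{\eta_l}$ of $w$, and $u_l$ is defined as in the proof of Proposition~\ref{key}. Consider the $1$-cochain on the Cayley complex that assigns $\nu_i(\gamma^{-1})$ to the edge from $\gamma$ to $\gamma x_i$. Its coboundary takes the value $\nu(\gamma)$ on the $2$-cell based at $\gamma^{-1}$. By Theorem~\ref{onerel}(3), every $2$-cochain is a coboundary. We can therefore choose the $\nu_i$ so that $\nu$ is the indicator function of $1$, and then $[\nu]=f$.
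\end{proof}

For the remaining homeomorphisms we establish a normal form, in two stages. Write points of $\br^n$ as $x=(x',x_n)$, and call $\|x\|=\max(|x'|,|x_n|)$ the \emph{level} of $x$. Put $L[a,b]=\{a\le\|x\|\le b\}$. Let $\ell$ be the $x_n$-axis, and let $\Delta$ be the closed unit disc in $\br^{n-1}$.

\begin{Lem}\label{axis}
Let $n\ge4$, and let $f\in\Homeo_0(\br^n)$ have noncompact support. Then $f$ is conjugate to a product $ef_0$, where $f_0$ is the identity near $\ell$ and $e$ is supported in $\Delta\times\br$. Moreover, for each $k\in\bz$ we have $e=\sigma_k\times\id$ near $\Delta\times\{k\}$, where $\sigma_k$ is supported in $\Delta$ and $\sigma_k(0)\ne0$.
\end{Lem}

\begin{proof}
Put $p_k=(0,k)$, $\alpha_k=\{0\}\times[k,k+1]$, and $C_k=\operatorname{int}\Delta\times(k,k+1)$. We improve $f$ by a sequence of conjugations.

\emph{Step 1: the points $p_k$.}
After a radial change of coordinates, we may assume that $f^{\pm1}$ maps $L[0,k+\frac12]$ into the interior of $L[0,k+\frac32]$ for all integers $k\ge0$. Since $f$ moves points arbitrarily far out, we may also assume that each shell $\{|\,\|x\|-k\,|<\frac12\}$ contains four distinct points of the form $a,f(a),a',f(a')$. Fix $v\in\br^{n-1}$ with $0<|v|<\frac12$. Applying Theorem~\ref{disc} in each shell, we conjugate $f$ so that $f(x)=x+(v,0)$ near every $p_k$. The later conjugations will preserve this property.

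\emph{Step 2: arranging that $f(\alpha_k)\cap\alpha_j=\varnothing$ for $j\ne k$.}
Enumerate $\bz$. For each $k$ in turn, we choose $h_k$, compactly supported in $C_k$, so that $h_k(\alpha_k)$ misses $Z_k=f(Y_k)\cup f^{-1}(Y_k)$. Here $Y_k$ consists of all the points $p_j$ and the previously chosen arcs $h_j(\alpha_j)$.

The set $Z_k$ is a union of two tame graphs. By Step~1 and the earlier choices, it contains no $p_j$. So $h_k$ is provided by Theorem~\ref{engulf}, with $M=C_k$, $U=C_k\smallsetminus Z_k$, and $P=\alpha_k\cap C_k$. Replace $f$ by $h^{-1}fh$, where $h=\prod_kh_k$. This gives the required disjointness, and $f$ now changes levels by less than $4$.

\emph{Step 3: arranging that $f$ maps the interior of $\alpha_k$ into $C_k$.}
Put
\[
M_k=\bigl\{|\,\|x\|-|k|\,|<10\bigr\}\smallsetminus\Bigl(\ell\cup\bigcup_{j\ne k}f(\alpha_j)\Bigr),
\qquad U_k=C_k\cap M_k.
\]
We have removed two tame graphs, so $M_k$ is simply connected and $U_k$ is nonempty and connected. Give $M_k$ the PL structure transported by $f$, in which $P=f(\alpha_k)\cap M_k$ is a closed subpolyhedron. By Step~2, $f(\alpha_k)$ meets $\ell$ only within $C_k$. By Step~1, its two ends lie in $C_k$, apart from the endpoints themselves. Hence $P\smallsetminus U_k$ is compact.

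Theorem~\ref{engulf} gives $h$, compactly supported in $M_k$, with $h^{-1}(P)\subset U_k$. Replacing $f$ by $h^{-1}fh$ achieves our aim for $\alpha_k$. It leaves the other arcs $f(\alpha_j)$ unchanged and preserves the conclusions about $p_j$ and $\alpha_j$ in Steps~1 and~2. The sets $M_k$ with $k$ of a given sign and a given residue modulo $30$ are disjoint, so such $k$ can be treated simultaneously. Finitely many rounds then treat all $k$.

\emph{Step 4: the map $e$.}
Choose $\sigma_0$, compactly supported in $\operatorname{int}\Delta$, that is the translation by $v$ near $0$. We define $e$ on $\Delta\times[0,1]$, together with a map $\sigma_1$ having the same two properties as $\sigma_0$. The construction is then repeated upward and downward.

The map $g=(\sigma_0\times\id)^{-1}f$ is the identity near the endpoints of $\alpha_0$, and it maps the interior of a thin tube about $\alpha_0$ into $C_0$. By Theorem~\ref{handle}, there is $\varphi$, compactly supported in $C_0$, such that $\varphi g$ is a smooth embedding near $\alpha_0$. As $n\ge4$, the smooth arc $\varphi g|_{\alpha_0}$ is isotopic to the inclusion relative to neighborhoods of its endpoints. By isotopy extension and the uniqueness of tubular neighborhoods, we can change $\varphi$ so that
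\[
\varphi g(x',t)=(R_tx',t)\quad\text{near }\alpha_0.
\]
Here $R_t$ is a loop in $SO(n-1)$ that is the identity for $t\notin(\eta,1-\eta)$, for some $\eta>0$.

Let $\chi\colon[0,1]\to[0,1]$ be continuous, equal to $1$ near $0$ and to $0$ near $1$. On $\Delta\times[0,1]$ put
\[
\psi(x',t)=\bigl(R_{\chi(|x'|)\min(t,1-\eta)}\,x',\ t\bigr),
\qquad e=(\sigma_0\times\id)\,\varphi^{-1}\psi .
\]
Then $e=f$ near $\alpha_0$, and $e$ is the identity near $\partial\Delta\times[0,1]$. It equals $\sigma_0\times\id$ near $t=0$ and has the form $\sigma_1\times\id$ near $t=1$, as required. Once $e$ is defined everywhere, $f_0=e^{-1}f$ is the identity near $\ell$.
\end{proof}

From now on, $P_s=\{sx_n\ge\frac12\}$. For $k\ge1$, let $s(k)$ be the sign of $(-1)^k$, and put
\begin{align*}
T_k&=L[10k,10k+8], & S_k&=L[10k+1,10k+2],\\
I_k&=L[10k+3,10k+6], & N_k&=L[10k+4,10k+5].
\end{align*}
Let $W_k=L[10k-15,10k+4]$ be the region between $N_{k-2}$ and $N_k$. For $k=1,2$, we use $W_k=L[0,10k+4]$ instead. Put $D_k=P_{s(k)}\cap W_k$. Thus $P_s$ is covered by the sets $D_k$ and $N_k$ with $s(k)=s$.

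\begin{Lem}\label{normal}
Let $f$ be as in Lemma~\ref{axis}. Then $f$ is conjugate to a product $f_+^{-1}f_-$ such that, for all $k\ge1$ and $s=s(k)$:
\begin{enumerate}
\item $f_s$ is the identity on $P_{-s}$;
\item $f_s$ preserves the level of every point of $S_k$;
\item $f_s(D_k)\subset T_k\smallsetminus(P_+\cup P_-)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Start with $f=ef_0$ as in Lemma~\ref{axis}. Using the Alexander isotopies of $\sigma_{\pm2}$, choose $e_s$, supported in $\Delta\times\{sx_n\ge1\}$, that agrees with $e$ where $sx_n\ge2$. Then $e=e_-e_0e_+$ with $e_0$ supported in $\Delta\times[-2,2]$. So $f$ is conjugate to $e_0e_+f_0e_-$.

We next factor $f_0$. Given a compact set $K$, let $\rho$ be a compactly supported radial homeomorphism that carries $K$ into a neighborhood of the origin fixed pointwise by $f_0$. Then $f_0\rho^{-1}f_0^{-1}\rho$ is compactly supported, agrees with $f_0$ on $K$, and is the identity near $\ell$. We can therefore choose integers $r_1\ge4$ and $r_{k+1}\ge r_k+3$, together with homeomorphisms $F_k$ that are the identity near $\ell$, such that:
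\begin{itemize}
\item $F_k=f_0$ on $f_0^{-1}(L[0,r_k+1])$;
\item the support of $F_k$ and its image under $f_0$ lie in the interior of $L[0,r_{k+1}-1]$.
\end{itemize}
The map $F_{k+1}F_k^{-1}$ is supported in $L[r_k+1,r_{k+2}-1]$, and it agrees with $f_0$ on $f_0^{-1}(L[r_{k+1}-1,r_{k+1}+1])$. Let $f_0'$ be the product of these maps over odd $k$, and let $f_0''=f_0f_0'^{-1}$. Both are the identity near $\ell$. Near the level $r_k$, the map $f_0'$ is the identity if $k$ is odd, and $f_0''$ is the identity if $k$ is even.

Put $f_-=f_0'e_-$ and $f_+=(e_0e_+f_0'')^{-1}$, so that $f$ is conjugate to $f_+^{-1}f_-$. Let $\ell_s=\ell\cap\{sx_n\ge3\}$. Then $f_s$ is the identity near $\ell_{-s}$. For $s=s(k)$, on a thin shell about the level $r_k$, the map $f_s$ equals $e_s$ or $e_s^{-1}$. There it preserves levels and moves every point of $\ell_s$ off $\ell$. After a radial change of coordinates fixing $L[0,3]$, we may assume that this shell is $T_k$.

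Choose closed tubes $V_s=\{sx_n\ge3,\ |x'|\le\lambda(|x_n|)\}$, where $\lambda$ is a positive continuous function. Take $\lambda<1$ so small that $f_{-s}$ is the identity on $V_s$ and
\begin{equation}\label{displace}
f_s(V_s\cap T_k)\subset T_k\smallsetminus(V_+\cup V_-)\qquad\text{for }s=s(k).
\end{equation}
Each $V_s$ meets every level above $3$ in a disc about $\ell_s$. After conjugating by a homeomorphism that preserves all levels above $5$, we may therefore assume that $V_s=\{sx_n\ge\frac14\}$. Now (1) and (2) hold.

It remains to obtain (3). For $s=s(k)$, the set $D_k\cap L[0,10k+1]$ is a standard ball in the interior of $V_s$, attached to the inner boundary of $S_k$ along a disc. Push it into $T_k$ by a homeomorphism that is supported in a small neighborhood of this ball and is the identity on $S_k$. Let $\kappa_s$ be the product of these pushes over all $k$ with $s(k)=s$. Then $\kappa_s$ is supported in $V_s$, and for these $k$ it is the identity on $S_k$ and maps $D_k$ into $V_s\cap T_k$.

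Since $\kappa_{-s}$ commutes with $f_s$ and $\kappa_s$, conjugation by $\kappa_+\kappa_-$ replaces $f_s$ by $\kappa_s^{-1}f_s\kappa_s$. This preserves (1) and (2), and (3) follows from \eqref{displace}.
\end{proof}

\begin{Thm}\label{euclid}
For $n\ge4$, every element of $\Homeo_0(\br^n)$ is a $w$-value.
\end{Thm}

\begin{proof}
By Proposition~\ref{compact} and Lemma~\ref{normal}, it suffices to treat a product $f_+^{-1}f_-$ with properties (1)--(3) of that lemma.

\emph{Step 1: the action.}
On each interval $[10k,10k+8]$, place a copy of the action of Lemma~\ref{line}, with $[10k+3,10k+6]$ in the role of $J$. Orient the copy so that the elements $\tau_{s(k),i}^{-1}$ move this subinterval to the left. Parametrize it so that they move the subinterval into $[10k+1,10k+2]$. Extending by the identity gives an action $\gamma\mapsto\theta_\gamma$ on $[0,\infty)$.

Let $\gamma$ act on $\br^n$ by applying $\theta_\gamma$ to both $|x'|$ and $|x_n|$, keeping the direction of $x'$ and the sign of $x_n$. This commutes with the action of Lemma~\ref{line} on the coordinate $x_n$, which is supported where $|x_n|\le1$. We use the product of the two actions. It satisfies \eqref{star}, and $\gamma$ sends each level $t\ge1$ to the level $\theta_\gamma(t)$. In particular, $\tau_{s,i}^{-1}(I_k)\subset S_k$ when $s=s(k)$.

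\emph{Step 2: the maps $b_s$.}
Let $s=s(k)$, and suppose that $h$ agrees with $f_s$ on $S_k$. By (2), each factor of $E_s(h)$ preserves every level in $I_k$, and $E_s(h)=E_s(f_s)$ on $I_k$.

The set $P_s\cap I_k$ is the product of a disc and an interval of levels. On it, $E_s(f_s)$ is a path of homeomorphisms of the disc that fix its boundary. By Alexander's trick, some homeomorphism supported in $P_s\cap I_k$ agrees with $E_s(f_s)^{-1}$ on $N_k$. Let $b_s$ be the product of these homeomorphisms over all $k$ with $s(k)=s$.

\emph{Step 3: the maps $c_s$.}
Let $c$ be the identity on $P_+\cup P_-$ and a product of homeomorphisms $c_j$ supported in $T_j$, taken over the $j$ with $s(j)=-s$. Put $h=cf_sb_s$. For every $k$ with $s(k)=s$, the map $h$ agrees with $f_s$ on $S_k$, so $b_sE_s(h)$ is the identity on $N_k$. Since $b_sE_s(h)$ is supported in $P_s$, we obtain
\[
b_sE_s(h)=\prod_{s(k)=s}a_k,\qquad a_k\text{ supported in }D_k.
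\]

We claim that $a_k$ depends on $c$ only through $c_{k-1}$, and that $a_1$ does not depend on $c$. Each factor of $E_s(h)$ preserves $W_k$, because the boundary of $W_k$ consists of levels in $I_{k-2}$ and $I_k$. So $a_k$ is determined by the restrictions of $h$ to the regions $\tau_{s,i}^{-1}(W_k)$. Each such region is bounded by a level in $S_{k-2}$ and a level in $S_k$, or only by the latter when $k\le2$. It is preserved by $f_sb_s$, and the only $T_j$ with $s(j)=-s$ that it meets is $T_{k-1}$. This proves the claim.

We may now define $c_1,c_2,\dots$ recursively by
\[
c_k=f_s\,a_k\,f_s^{-1},\qquad s=s(k),
\]
where $a_k$ is computed from $c_{k-1}$. By (3), $c_k$ is supported in $T_k\smallsetminus(P_+\cup P_-)$, so the recursion can continue. The products $c_s=\prod_{s(k)=s}c_k$ are homeomorphisms with disjoint supports, they are the identity on $P_+\cup P_-$, and they satisfy \eqref{system}. Corollary~\ref{criterion} completes the proof.
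\end{proof}

Theorems~\ref{sphere} and~\ref{euclid} together give Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{width}]
Write $w=v^k$, where $k\ge1$ and $v$ is not a proper power. By Theorem~\ref{sphere}, a nontrivial rotation of the circle is a $v$-value. Lifting the substitution to $\br$ shows that some nontrivial translation is a $v$-value, and hence that one is a $w$-value. Conjugating by a reflection gives the opposite translation as well.

View each of our spaces as a Euclidean space, possibly with $\infty$ added or the origin removed, and act on the coordinate $\log|x|$. We find that a nontrivial dilation and its inverse are $w$-values in $G$. By \cite[Proposition~2.7 and Corollary~2.8]{BV}, every topologically loxodromic element of $G$ is conjugate to one of these two maps. By \cite[proof of Corollary~2]{BV}, every element of $G$ is a product of two topologically loxodromic elements. This proves the upper bound, and it shows that the $w$-values generate $G$.

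Now let $k\ge2$, and let $p$ be a prime dividing $k$. Every $w$-value and every inverse of one is a $p$th power, so it suffices to find an element of $G$ that is not. Suppose that $f$ has exactly one orbit $O$ of minimal period $p$. If $f=h^p$, then $h$ permutes $O$, and the $p$th power of this permutation is a $p$-cycle. That is impossible on a set of $p$ points.

To construct such an $f$, let $R$ be a rotation of order $p$ and let $O$ be an orbit of $R$ of size $p$. On a Euclidean space of dimension at least two, let $\phi$ be the time-one map of the vector field $x\mapsto\min(1,\operatorname{dist}(x,O))\,x$. Then $\phi$ commutes with $R$, and the periodic points of $f=R\phi$ are the origin and the points of $O$. Adding $\infty$ or removing the origin gives the examples for spheres and annuli of dimension at least two. On $\bs^1$, use the vector field $\operatorname{dist}(\cdot,O)\,\partial_\theta$ instead.
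\end{proof}

\end{document}
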